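\documentclass[aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\nu}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact mean-field theory of vector spin models on heterogeneous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin models on random networks remain sensitive to the degree distribution when the mean degree $c$ diverges. The theory of this limit, due to Metz and Peron, is replica symmetric and fails at low temperatures. Here we solve the problem at all temperatures. For spins with any number of components, placed on a uniformly random simple graph with $N$ nodes and prescribed degrees, we prove a Parisi-type formula for the free energy. It holds whenever $1\ll c\ll N$ and the rescaled degrees converge to a distribution with unit mean. We also obtain the distribution of the single-site marginals under a vanishing perturbation. For Ising spins we determine the exact boundaries between the paramagnetic, ferromagnetic, and spin-glass phases. The boundary between the last two, which is vertical in the Sherrington-Kirkpatrick model, is reentrant for every heterogeneous degree distribution with finite variance: over an interval of couplings, the magnetization appears upon cooling and then vanishes at all sufficiently low temperatures.
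\end{abstract}

\maketitle

\section{Introduction}

A spin with many neighbors feels a sum of many weak fields. When the number of terms varies strongly from node to node, this sum is not Gaussian, and fully connected models no longer describe the system. Metz and Peron \cite{MP} turned this observation into a heterogeneous mean-field theory of vector spins with random couplings. Related theories now exist for the dynamics of spins and of ecosystems \cite{FM,AL}.

The equilibrium theory of Ref.~\cite{MP} comes from the replica-symmetric (RS) cavity method, and it leaves two questions open. First, its equations are unstable at low temperatures, and the authors propose the derivation of an exact version as a problem. Second, its validity for $c\propto N^{b}$, $0<b<1$, rests on simulations. Networks in this range may contain many short cycles.

Several rigorous results bear on these questions. The Parisi formula \cite{Parisi,Guerra,Talagrand} for the Sherrington-Kirkpatrick (SK) model extends to Gaussian models with several species \cite{PanMS}, vector spins \cite{PanVec,Chen23}, and ferromagnetic terms \cite{WKC14,Chen24}. It governs the large-degree limit of discrete models on Erd\H{o}s-R\'enyi and random regular graphs \cite{GT,DMS}, and on inhomogeneous graphs with independent links \cite{JKS}. Recent work covers Ising spin glasses on tori and vertex-transitive graphs of large degree (see \cite{MMP} and references therein), and sparse variance profiles at high temperature \cite{Hachem}. These works do not treat simple graphs with a general prescribed degree sequence, nor the effect of the degrees on the low-temperature ferromagnetic boundary.

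That boundary is delicate. In the SK model the RS approximation predicts reentrance, that is, a loss of magnetization upon cooling. Toulouse \cite{Toulouse} argued that replica symmetry breaking (RSB) removes this effect and makes the boundary vertical, and verticality has since been used as a working assumption on networks (see, e.g., \cite{WNH}). The question was recently revisited by Nishimori \cite{Nishimori}, who discusses reentrance for $p$-spin interactions, and by Pei \cite{Pei}. We have not been able to consult these two preprints in full, and we claim novelty neither for the homogeneous case nor for reentrance as such. Our subject is the effect of degree fluctuations.

\subsection{Main results}

We answer both questions left open in Ref.~\cite{MP}. Equation (\ref{main}) gives the free energy for every spin dimension and temperature, for couplings with finite variance, and throughout the range $1\ll c\ll N$. No moment of the degree distribution beyond the first is needed. The formula can fail when $c\propto N$.

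The central object of Ref.~\cite{MP} is the functional distribution of the single-site marginals. Result \ref{r2} gives its exact counterpart, in the presence of a perturbation that leaves the free energy unchanged. The earlier theory corresponds to zero steps of RSB.

For Ising spins, Eq.~(\ref{Kc}) gives the exact boundary of the ferromagnetic phase. We prove that it is reentrant for every heterogeneous degree distribution with finite variance, that the reentrance persists as $T\to0$, and that its curvature at the multicritical point is given by Eq.~(\ref{curv}). Thus an effect that is an artifact in the SK model becomes real as soon as the degrees fluctuate.

The proofs use the Parisi formula for Gaussian vector spin glasses and known properties of the Parisi equation, which we state where needed. Section \ref{model} defines the model, and Sec.~\ref{red} reduces it to a Gaussian one. Section \ref{theory} derives the exact theory and applies it to ferromagnetic and to random couplings. Section \ref{disc} discusses the results. Two appendices contain the estimates for the Parisi equation.

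\section{The model set-up}\label{model}

Let $\mathcal G$ be uniformly distributed over the simple graphs with a given realizable degree sequence $k_1,\dots,k_N$. We write $c=N^{-1}\sum_ik_i$ for the mean degree, $n=cN/2$ for the number of links, and $g_i=k_i/c$ for the rescaled degrees. We assume that, as $N\to\infty$,
\begin{equation}\label{hyp}
c\to\infty,\qquad \frac cN\to0,\qquad \frac1N\sum_i\delta_{g_i}\to\nu\ \text{ weakly},\qquad \int g\,\nu(dg)=1 .
\end{equation}
By the last condition, the fraction of links attached to nodes with $g_i>L$ vanishes when $N\to\infty$ and then $L\to\infty$. Since $c$ may diverge arbitrarily slowly, our results also cover the limit $c\to\infty$ taken after $N\to\infty$. The negative binomial degrees of Ref.~\cite{MP} give $\nu(dg)\propto g^{\alpha-1}e^{-\alpha g}dg$.

Each node carries a unit vector $\bs_i\in\mathbb R^D$, and $d\bs$ is the uniform probability measure on the sphere. The couplings are
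\begin{equation}
J_{ij}=\frac{K_0}{c}+\frac{K_1}{\sqrt c}\,\eta_{ij},\qquad K_0,K_1\ge0,
\end{equation}
where the $\eta_{ij}$ are independent copies of a fixed variable with zero mean and unit variance. With $\beta=1/T$, we call
\begin{equation}
\phi_N=\frac1N\ln\int\prod_id\bs_i\,\exp\Big[\beta\sum_{ij\in\mathcal G}J_{ij}\,\bs_i\cdot\bs_j+\sum_iw_i(\bs_i)\Big]
\end{equation}
the free energy. The potentials $w_i$ belong to a fixed finite set of continuous functions, and the empirical law of the pairs $(g_i,w_i)$ is assumed to converge. Averages over its limit are written $\av{\cdot}$. The main example is a uniform field, $w_i(\bs)=\boldsymbol b\cdot\bs$.

Throughout, $t=\beta^2K_1^2$. The symbol $\E$ averages over the disorder, $\langle\cdot\rangle$ is a Gibbs average, and $|\cdot|$ is the Euclidean norm of a vector or matrix. The letter $z$ denotes a standard normal variable.

\section{The reduction to a Gaussian model}\label{red}

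\subsection{The effect of a single link}

For a list $\mathcal E$ of pairs of nodes, with loops and repetitions allowed, let $f(\mathcal E)$ be the average of $\phi_N$ over independent couplings placed on these pairs. Adding a link $ij$ with coupling $J$ changes $N\phi_N$ by $\Theta(J)=\ln\langle e^{\beta J\bs_i\cdot\bs_j}\rangle$. The first three derivatives of $\Theta$ are bounded, being cumulants of a bounded variable. The remainder of its second-order Taylor expansion is therefore $O(\min\{J^2,|J|^3\})$, whose mean is $o(1/c)$ by dominated convergence. Hence
\begin{equation}\label{link}
\E_J\Theta(J)=\frac1c\Big[K_0\Theta'(0)+\frac{K_1^2}{2}\Theta''(0)+o(1)\Big],
\end{equation}
uniformly over the probability measure $\langle\cdot\rangle$. In particular, changing $j$ entries of a list changes $f$ by $O(j/n)$. For a fixed list of $n$ links, the Efron-Stein inequality bounds the variance of $\phi_N$ by $t/2N$.

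\subsection{From prescribed degrees to independent links}

Let $\pi_i=k_i/2n=g_i/N$, and let $\mathcal E_\pi$ consist of $n$ pairs whose endpoints are all drawn independently from $\pi$. We show that $\mathcal G$ and $\mathcal E_\pi$ can be coupled so that they differ, on average, in $o(n)$ entries. The argument combines switchings \cite{McKay,GO} with a sequential coupling of the kind used in Ref.~\cite{DFRS}.

Fix a large $L$, put $\Delta=Lc$, and condition on all links that touch a node with $k_i>\Delta$. The other $n'$ links form a uniform simple graph $\mathcal G'$ with given degrees $k_i'\le\min\{k_i,\Delta\}$. The law $\pi'_i=k_i'/2n'$ satisfies $\pi\ge(n'/n)\pi'$, so its total variation distance from $\pi$ is at most $1-n'/n$.

Reveal the links of $\mathcal G'$ in uniformly random order. Suppose that a set $H$ has been revealed and that $\rho$ links remain, of which $\hat k_i$ touch node $i$. Then $\mathcal G'$ is uniform among the graphs with degrees $k'$ that contain $H$. Take one such graph with a link $ij\notin H$. Choose an oriented link $xy\notin H$ such that $x$ is neither $i$ nor a neighbor of $i$, and $y$ is neither $j$ nor a neighbor of $j$. There are at least $2\rho-2\Delta(\Delta+1)$ choices. Replacing $ij,xy$ by $ix,jy$ gives another admissible graph, and any graph arises from at most $\hat k_i\hat k_j$ such moves. Thus, for $\rho>\Delta(\Delta+1)$,
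\begin{equation}
\text{Prob}(\text{the next link is }ij\mid H)\le\frac1\rho\,\frac{\hat k_i\hat k_j}{2\rho-2\Delta(\Delta+1)}
=\frac{2\hat\pi_i\hat\pi_j}{1-\Delta(\Delta+1)/\rho},\qquad \hat\pi_i=\frac{\hat k_i}{2\rho}.
\end{equation}
The law of the next link is therefore within distance $\Delta(\Delta+1)/\rho$ of the law of a pair drawn from $\hat\pi$.

The variable $\hat k_i$ is hypergeometric, with mean $\rho k_i'/n'$ and variance at most its mean. The Cauchy-Schwarz inequality gives $\E\sum_i|\hat\pi_i-\pi_i'|\le\sqrt{N/2\rho}$. At each step we couple the next link optimally to a pair whose conditional law, given the past, is that of two independent draws from $\pi$. These pairs are independent, and we complete them with $n-n'$ further pairs. The mean number of mismatches is at most
\begin{equation}
3\,\E(n-n')+\sum_{\rho=1}^{n}\min\Big\{1,\frac{\Delta(\Delta+1)}{\rho}\Big\}+\sum_{\rho=1}^n\sqrt{\frac N{2\rho}} .
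\end{equation}
The first sum is $o(n)$ because $c\ll N$, and the second because $c\gg1$. By Eq.~(\ref{hyp}), $(n-n')/n$ is arbitrarily small for large $L$. This proves the claim.

The Efron-Stein inequality also gives $\Var f(\mathcal E_\pi)=O(1/n)$. Together with the previous subsection, this yields
\begin{equation}\label{conc}
\E\,|\phi_N-\E f(\mathcal E_\pi)|\to0 .
\end{equation}

\subsection{From independent links to Gaussian couplings}

For configurations $\sigma$ and $\sigma'$, define $\hat\bM(\sigma)=\sum_i\pi_i\bs_i$ and the matrix $R(\sigma,\sigma')=\sum_i\pi_i\bs_i\bs_i'^{\,T}$. Averaged over the endpoints of the link, Eq.~(\ref{link}) becomes
\begin{equation}\label{link2}
\frac1c\Big\langle\beta K_0|\hat\bM(\sigma)|^2+\frac t2|R(\sigma,\sigma)|^2-\frac t2|R(\sigma,\sigma')|^2\Big\rangle+o(1/c).
\end{equation}
Suppose that, in place of the link, we add to the exponent a Gaussian process with mean $s\beta K_0|\hat\bM|^2$ and covariance $st|R|^2$. By Gaussian integration by parts, the $s$-derivative of $N\E\phi_N$ at $s=0$ is the bracket in Eq.~(\ref{link2}), and the second derivative is uniformly bounded. For $s=1/c$ the two additions thus agree up to $o(1/c)$.

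We replace the $n$ links one at a time, at a total cost $o(n/c)=o(N)$. It follows that $\E f(\mathcal E_\pi)$ equals, up to $o(1)$, the mean free energy of the model with exponent
\begin{equation}\label{gauss}
H_N(\sigma)+\frac{N\beta K_0}{2}|\hat\bM(\sigma)|^2+\sum_iw_i(\bs_i),\qquad
\E H_N(\sigma)H_N(\sigma')=\frac{Nt}{2}|R(\sigma,\sigma')|^2,
\end{equation}
where $H_N$ is a centered Gaussian process.

\section{The exact heterogeneous mean-field theory}\label{theory}

The theory has three order parameters. The first is a vector $\bM$ with $|\bM|\le1$. The second is a positive semidefinite $D\times D$ matrix $S$ with unit trace. The third is a step path of matrices, $Q(\lambda)=Q_l$ for $\lambda_l<\lambda\le\lambda_{l+1}$, where $0=\lambda_0<\dots<\lambda_{r+1}=1$ and $0\le Q_0\le\dots\le Q_r$. The number $r$ of RSB steps is arbitrary.

Let $v_\omega$, $\omega\in\mathbb N^r$, be the weights of the Ruelle cascade with parameters $\lambda_1,\dots,\lambda_r$ \cite{PanBook}. Let $\bz_\omega$ be centered Gaussian vectors with $\E\bz_\omega\bz_{\omega'}^T=Q_l$, where $l$ is the length of the longest common prefix of $\omega$ and $\omega'$. The effective weight of a spin with rescaled degree $g$ and potential $w$ is
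\begin{equation}\label{weight}
\Omega(\bs)=\sum_\omega v_\omega\exp\Big[w(\bs)+\beta gK_0\,\bM\cdot\bs+\sqrt{tg}\,\bz_\omega\cdot\bs+\frac{tg}{2}\bs^T(S-Q_r)\bs\Big].
\end{equation}
We set $\Psi(g,w)=\E\ln\int d\bs\,\Omega(\bs)$.

This quantity can also be computed by Parisi's recursion \cite[Theorem 2.9]{PanBook}. Replace $\bz_\omega$ by a sum of independent Gaussian vectors $\bz^0,\dots,\bz^r$ with covariances $Q_0,Q_1-Q_0,\dots$, and let $Y_r$ be the logarithm of the integral of the exponential in Eq.~(\ref{weight}). With $Y_{l-1}=\lambda_l^{-1}\ln\E_{\bz^l}e^{\lambda_lY_l}$, one has $\Psi=\E Y_0$.

\begin{result}\label{r1}
Under the assumptions of Sec.~\ref{model}, for all $D\ge1$ and $T>0$, $\E|\phi_N-\phi|\to0$, where
\begin{equation}\label{main}
\phi=\max_{\bM,S}\,\inf_Q\,\mathcal P(\bM,S,Q),\qquad
\mathcal P=\av{\Psi(g,w)}-\frac{\beta K_0}{2}|\bM|^2-\frac t4|S|^2+\frac t4\int_0^1|Q(\lambda)|^2d\lambda .
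\end{equation}
\end{result}

To prove it we use the Parisi formula for vector spins \cite{PanVec} in the form of Ref.~\cite[Theorem 1.1]{Chen23}. Let $P$ be a probability measure on a Euclidean unit ball. Let $H$ be a centered Gaussian process on $N'$ spins $\Sigma_j$, with covariance $N'\xi(\sum_j\Sigma_j\Sigma_j'^{\,T}/N')$. Assume that $\xi$ is smooth, convex, and invariant under transposition, that $\xi(0)=0$, and that $\xi$ and $\nabla\xi$ are increasing on positive semidefinite matrices. Then
\begin{equation}\label{chen}
\lim_{N'\to\infty}\frac1{N'}\E\ln\int e^{H-\frac12\E H^2}dP^{\otimes N'}
=\inf_A\Big\{\psi(\nabla\xi\circ A)+\frac12\int_0^1[A\cdot\nabla\xi(A)-\xi(A)]\,d\lambda\Big\}.
\end{equation}
Here $A$ ranges over increasing positive semidefinite paths, and
$\psi(Q)=\E\ln\sum_\omega v_\omega\int e^{\bz_\omega\cdot\Sigma-\Sigma^TQ(1)\Sigma/2}dP$.
Step paths suffice, by the standard bound \cite{Guerra,CM}
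\begin{equation}\label{lip}
|\psi(Q)-\psi(Q')|\le\frac12\int_0^1|Q-Q'|\,d\lambda .
\end{equation}

Suppose first that $N=dN'$ and that the nodes form $N'$ blocks. Each block contains one node of each of the types $(g^a,w^a)$, $a=1,\dots,d$, where $\sum_ag^a=d$. In Eq.~(\ref{gauss}) we subtract and add $\frac12\E H_N^2=\frac{Nt}4|R(\sigma,\sigma)|^2$. We then apply the identity $|U|^2=2U\cdot V-|V|^2+|U-V|^2$ to the two positive quadratic terms, with $(U,V)=(\hat\bM,\bM)$ and $(U,V)=(R(\sigma,\sigma),S)$.

Let $Z$ be the partition function, and let $Z_{\bM,S}$ be obtained by dropping the terms $|U-V|^2$. Then $Z\ge Z_{\bM,S}$ for all $(\bM,S)$. Also $Z\le e^{O(N\varepsilon^2)}\sum Z_{\bM,S}$, where the sum runs over a finite $\varepsilon$-net. Each $\ln Z_{\bM,S}$ has variance $O(N)$, so the limiting free energy is the maximum over $(\bM,S)$ of $\lim N^{-1}\E\ln Z_{\bM,S}$.

The linearized terms act on single sites and can be absorbed into $P$. We apply Eq.~(\ref{chen}) to the block spin $\Sigma=d^{-1/2}(\bs^1,\dots,\bs^d)$, with
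\begin{equation}
\xi(A)=\frac{d\,t}{2}|\bar A|^2,\qquad \bar A=\sum_ag^aA_{aa},
\end{equation}
where $A_{aa}$ are the diagonal $D\times D$ blocks of $A$. The gradient $\nabla\xi(A)$ is block diagonal with blocks $d\,t\,g^a\bar A$, so all the hypotheses hold. The fields on different types are independent, and Parisi's recursion gives $\psi=\sum_a\Psi(g^a,w^a)$ with $Q=\bar A$. Every path $Q$ occurs, as one sees by taking $A$ block diagonal with blocks $Q/d$. The last term of Eq.~(\ref{chen}) equals $\frac{d\,t}4\int|Q|^2$. Dividing by $d$ gives Eq.~(\ref{main}) for the block model.

It remains to approximate a general law of $(g,w)$. We use the transport distance with cost $|g-g'|+1_{w\ne w'}$, in which the empirical laws converge by Eq.~(\ref{hyp}). The limit is within $\varepsilon$ of a uniform law on $d$ types with unit mean, obtained for instance by rescaling a large independent sample. We can thus turn the Gaussian model into a block model by changing $\pi$ by $O(\varepsilon)$ in $\ell^1$ and changing a fraction $O(\varepsilon)$ of the potentials. The fewer than $d$ leftover nodes receive weight zero. By Gaussian interpolation, replacing $\pi$ by $\pi'$ costs at most $(\beta K_0+t)\sum_i|\pi_i-\pi_i'|$. The mean free energy therefore changes by $O(\varepsilon)$.

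The right-hand side of Eq.~(\ref{main}) is equally stable. With $\|Q\|^2=\int|Q|^2$, Eq.~(\ref{lip}) gives $\mathcal P(\bM,S,Q)-\mathcal P(\bM,S,0)\ge\frac t4\|Q\|^2-\frac t2\|Q\|$. The infimum may thus be restricted to $\|Q\|\le2$. For such paths $\Psi$ is Lipschitz in $g$ with constant $\beta K_0+3t/2$, and it is $1$-Lipschitz in $w$ for the supremum norm. Letting $\varepsilon\to0$ and using Eq.~(\ref{conc}) completes the proof of Result \ref{r1}.

We turn to the single-site marginals $p_i$ in a uniform field. As is customary when local statistics are inferred from a free energy \cite{FMPP,PanSpin}, we add a vanishing perturbation. Fix a dense sequence $\varphi_1,\varphi_2,\dots$ in the unit ball of the continuous functions on the sphere. Given an integer $\ell$, draw $\epsilon$ uniformly from the box $[0,\ell^{-2}]^\ell$. Independently at each node, add at most one of these functions to the potential, choosing $\varphi_k$ with probability $\epsilon_k$. The mean free energy changes by at most $1/\ell$. Let $W_{N,\ell}$ be the law of $p_i$ at a uniformly chosen node, averaged over all the randomness.

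On the mean-field side, let $W_{\bM,S,Q}$ be the law of the random marginal $p(\bs)\propto\Omega(\bs)$, with $g$ drawn from $\nu$. Call $(\bM,S,Q)$ $\delta$-optimal if $\inf_{Q'}\mathcal P(\bM,S,Q')\ge\phi-\delta$ and $\mathcal P(\bM,S,Q)\le\phi+\delta$. Let $\mathcal W$ be the set of limits of $W_{\bM,S,Q}$ along $\delta$-optimal triples with $\delta\to0$. All spaces of measures carry the weak topology, so $\mathcal W$ is compact and not empty.

\begin{result}\label{r2}
Every limit point of $W_{N,\ell}$, as $N\to\infty$ and then $\ell\to\infty$, is a mixture of elements of $\mathcal W$.
\end{result}

To see this, define $\Lambda_k(W)=\int W(dp)\ln\int e^{\varphi_k}dp$. By Result \ref{r1}, the mean free energy $\bar\phi_N(\epsilon)$ converges to
\begin{equation}
\phi(\epsilon)=\max_{\bM,S}\inf_Q\Big\{\mathcal P(\bM,S,Q)+\sum_k\epsilon_k\Lambda_k(W_{\bM,S,Q})\Big\}.
\end{equation}
Both functions are $1$-Lipschitz in each coordinate. The convergence is therefore uniform, and integration along coordinate lines shows that the box averages of the gradients converge too. Moreover, $\partial_k\bar\phi_N=N^{-1}\sum_i\E\ln\int e^{\varphi_k}dp_i^0$, where $p_i^0$ is the marginal with the perturbation removed from node $i$. Since $p_i^0=p_i$ with probability at least $1-1/\ell$, the box average of $\partial_k\bar\phi_N$ is $\Lambda_k(W_{N,\ell})+O(1/\ell)$.

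Fix a vector $e$ with finitely many nonzero entries, an interior point $\epsilon$, and a small $s>0$. Choose $(\bM,S)$ maximizing at $\epsilon+se$. For this pair, choose $Q$ minimizing at $\epsilon$ up to an error $s^2$. The triple is $(3/\ell)$-optimal, and
\begin{equation}
\phi(\epsilon+se)-\phi(\epsilon)\le s\sum_ke_k\Lambda_k(W_{\bM,S,Q})+s^2 .
\end{equation}
Divide by $s$, let $s\to0$, average over the box, and let $\ell\to\infty$. Every limit point $W$ then satisfies $e\cdot\Lambda(W)\le\max_{\mathcal W}e\cdot\Lambda$ for all $e$. By the separating hyperplane theorem and compactness, some mixture $W'$ of elements of $\mathcal W$ has $\Lambda_k(W')=\Lambda_k(W)$ for all $k$.

By density, this equality extends to $\varphi=\ln(1+sO)$ for any continuous function $O$ and small $s$. Expanding in $s$ shows that all moments of $\int O\,dp$ agree under $W$ and $W'$. These moments determine the law of $p$, so $W=W'$.

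For $r=0$, the exponent in Eq.~(\ref{weight}) at zero field is $\beta$ times the effective Hamiltonian of Ref.~\cite{MP}, with $\mathcal C=Q_0$ and $\chi=S-Q_0$. The stationarity conditions of $\mathcal P$ are then the order-parameter equations of that work.

\subsection{Ferromagnetic couplings}

For $K_1=0$ the parameters $S$ and $Q$ drop out. At zero field,
\begin{equation}\label{ferro}
\phi=\max_{\bM}\Big\{\av{\ln\int d\bs\,e^{\beta gK_0\bM\cdot\bs}}-\frac{\beta K_0}2|\bM|^2\Big\}.
\end{equation}
The ferromagnetic equations of Ref.~\cite{MP} are thus exact for all $1\ll c\ll N$. For $\boldsymbol h\neq0$ one has $\ln\int d\bs\,e^{\boldsymbol h\cdot\bs}<|\boldsymbol h|^2/2D$, with equality to second order. Hence the maximizers are nonzero precisely when $\beta K_0\av{g^2}>D$.

The condition $c\ll N$ cannot be dropped. Take Ising spins, with half of the degrees equal to $N-1$ and the others equal to $N/2$. The only such graph is a clique joined to every node of an independent set, and $\av{g^2}=10/9$. If $m_1$ and $m_2$ are the magnetizations of the two halves, the energy contributes $\beta K_0(m_1^2+2m_1m_2)/6$ to $\phi_N$, while the entropy costs at least $(m_1^2+m_2^2)/4$. Thus $\phi_N\to0$ for $\beta K_0\le3/(1+\sqrt5)\simeq0.927$, whereas Eq.~(\ref{ferro}) is positive for $\beta K_0>0.9$.

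\subsection{Random couplings}

We now take Ising spins, $K_1>0$, and $w(\sigma)=b\sigma$, so that $S=1$. By Eq.~(\ref{lip}), replacing $Q$ by $\min\{Q,1\}$ lowers $\mathcal P$ by at least $\frac t4\int(Q-1)_+^2$. We may therefore describe $Q$ by its distribution $\mu$ on $[0,1]$. Parisi's recursion gives $\Psi=\Phi_g(0,b+gy)$, where $y=\beta K_0M$ and
\begin{equation}\label{pde}
\partial_s\Phi_g+\tfrac12\big[\Phi_g''+\zeta_g(s)\,\Phi_g'^{\,2}\big]=0,\qquad \Phi_g(tg,x)=\ln\cosh x,\qquad \zeta_g(s)=\mu[0,s/tg].
\end{equation}
Primes on functions of $(s,x)$ denote derivatives in $x$. Equation (\ref{main}) becomes
\begin{equation}\label{ising}
\phi(b)=\max_{|y|\le\beta K_0}\Big\{F(y,b)-\frac{y^2}{2\beta K_0}\Big\},\qquad
F(y,b)=\min_\mu\Big\{\av{\Phi_g(0,b+gy)}-\frac t2\int_0^1q\,\mu[0,q]\,dq\Big\},
\end{equation}
with $\phi(b)=F(0,b)$ if $K_0=0$. The minimizer is unique, because $\Phi_g(0,x)$ is strictly convex in $\mu$ for $g>0$ \cite{ACunique}. By compactness it depends continuously on the parameters.

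Write $p_i(\sigma)\propto e^{\beta h_i\sigma}$. Along $\delta$-optimal sequences, $y$ approaches the set of maximizers and the law of $Q$ approaches the corresponding minimizer. We apply Result \ref{r2} to the observable $\ln\int e^{x\sigma}dp$ and differentiate in $x$. If the maximizer is unique, the limiting distribution of the effective fields satisfies
\begin{equation}\label{fields}
\int P_{\rm eff}(dh)\tanh(\beta h+x)=\av{\Phi_g'(0,b+gy+x)}\qquad\text{for all }x .
\end{equation}
This identity determines $P_{\rm eff}$, by the moment argument above. If there are several maximizers, the right-hand side is replaced by a mixture over them.

To describe the phases, we use the spontaneous magnetization $m=\lim_{b\downarrow0}[\phi(b)-\phi(0)]/b$. The system is ferromagnetic if $m>0$. If $m=0$, it is paramagnetic when $\phi(0)$ has the annealed value $t/4$, and a spin glass when $\phi(0)<t/4$. Let $\mu_0$ be the minimizer at $y=b=0$, which does not depend on $K_0$. We define
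\begin{equation}
a_g=\Phi_g''(0,0)\big|_{\mu=\mu_0},\qquad T_*=K_1\sqrt{\av{g^2}},\qquad K_*=K_1\Big/\sqrt{\av{g^2}} .
\end{equation}
The quantity $\beta a_g$ is the mean-field susceptibility of a node with rescaled degree $g$.

\begin{result}\label{r3}
For every $\nu$ with unit mean, the system is ferromagnetic if and only if
\begin{equation}\label{Kc}
K_0>K_c(T)=\frac{T}{\av{g^2a_g}},
\end{equation}
and $m\to0$ as $K_0\downarrow K_c$. For $K_0\le K_c$, the system is paramagnetic if $T\ge T_*$ and a spin glass if $T<T_*$. In the second case $\mu_0$ is not a point mass, so the RS free energy is incorrect.
\end{result}

We use two facts proved in Appendix \ref{appA}. For every $\mu$ and $x>0$,
\begin{equation}\label{facts}
\Phi_g'''(0,x)<0,\qquad \E\tanh(x+\sqrt{tg}\,z)\le\Phi_g'(0,x)\le\tanh x .
\end{equation}
Since $\Phi_g$ is even, taking $\mu_0$ as a trial measure gives
\begin{equation}
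F(y,0)-F(0,0)<\tfrac12y^2\av{g^2a_g}\qquad\text{for all }y\ne0 .
\end{equation}
Conversely, $F(y,0)-F(0,0)\ge\av{\Phi_g(0,gy)-\Phi_g(0,0)}$, where the right-hand side is evaluated at the minimizer for $y$. This minimizer tends to $\mu_0$ as $y\to0$. Fatou's lemma then gives $\liminf_{y\to0}[F(y,0)-F(0,0)]/y^2\ge\frac12\av{g^2a_g}$. Therefore the largest maximizer $y_*$ at $b=0$ is positive exactly when Eq.~(\ref{Kc}) holds.

If $y_b$ is a maximizer at field $b$, then $\limsup_{b\to0}|y_b|\le y_*$ and
\[
F(y_*,b)-F(y_*,0)\le\phi(b)-\phi(0)\le F(y_b,b)-F(y_b,0).
\]
The bounds in Eq.~(\ref{facts}) do not depend on $\mu$, so
\begin{equation}
\av{\E\tanh(gy_*+\sqrt{tg}\,z)}\le m\le\av{\tanh(gy_*)} .
\end{equation}
Hence $m>0$ if and only if $y_*>0$. The transition is continuous because $y_*$ is upper semicontinuous in $K_0$ and vanishes at $K_c$.

Appendix \ref{appA} also shows that $\mu_0=\delta_0$ for $T\ge T_*$, that the support of $\mu_0$ always contains $0$, and that
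\begin{equation}\label{marg}
t\av{g^2a_g^2}\le1 .
\end{equation}
The measure $\delta_0$ gives $a_g=1$ and the free energy $t/4$. For $T<T_*$ it violates Eq.~(\ref{marg}). Then $F(0,0)<t/4$, and $\mu_0$ has at least two support points. This proves Result \ref{r3}.

Above $T_*$ we obtain $K_c=T/\av{g^2}$, which confirms the paramagnetic boundaries of Ref.~\cite{MP}. They meet at the multicritical point $(K_*,T_*)$. To describe the boundary below this point, call $\nu$ heterogeneous if its restriction to $g>0$ is not a single atom.

\begin{result}\label{r4}
Let $\nu$ be heterogeneous, with finite variance. Then
\begin{equation}\label{reent}
K_c(T)>K_*\quad\text{for all }0<T<T_*,\qquad \liminf_{T\to0}K_c(T)>K_* .
\end{equation}
If also $\av{g^4}<\infty$, then, as $\tau=1-T/T_*\downarrow0$,
\begin{equation}\label{curv}
\frac{K_c(T)}{K_*}=1+\frac{\kappa-1}{2}\,\tau^2+o(\tau^2),\qquad \kappa=\frac{\av{g^2}\av{g^4}}{\av{g^3}^2}>1 .
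\end{equation}
\end{result}

For $K_0$ slightly above $K_*$, the system is therefore a paramagnet at high temperature, a ferromagnet around $T_*$, and a spin glass at all sufficiently low temperatures.

The mechanism is contained in one identity. Let $[\,\cdot\,]$ and $\Var$ denote the mean and variance under the probability measure $g^2\nu(dg)/\av{g^2}$. Equation (\ref{Kc}) is equivalent to
\begin{equation}\label{var}
\Big(\frac{K_*}{K_c}\Big)^2=t\av{g^2a_g^2}-t\av{g^2}\Var(a_g).
\end{equation}
The first term is at most $1$, by Eq.~(\ref{marg}). We show in Appendix \ref{appA} that $a_g$ is strictly decreasing in $g$ for $T<T_*$, which means that better connected spins are more frozen. The variance is thus positive, and the first inequality in Eq.~(\ref{reent}) follows. The statements for $T\to0$ and $T\to T_*$ are derived in Appendix \ref{appB}.

For the SK model the variance in Eq.~(\ref{var}) vanishes. In that case Lopatto \cite[Theorem 1.1]{Lopatto} proved that, for all $T<K_1$, the measure $\mu_0$ has support $[0,q_*]$ with $q_*>0$ and has no atom except at $q_*$. This forces equality in Eq.~(\ref{marg}) and gives back Toulouse's vertical line.

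The RS boundary is also given by Eq.~(\ref{Kc}), but with $a_g=\E\sech^2(\sqrt{tgq}\,z)$ and $q=\av{g(1-a_g)}$. Using $\E\tanh^2(\sqrt s z)=s-2s^2+\frac{17}3s^3+\dots$, one finds Eq.~(\ref{curv}) with $5\kappa/3$ in place of $\kappa$. For negative binomial degrees the exact coefficient of $\tau^2$ is $1/(2\alpha+4)$. For exponential degrees it equals $1/6$, against the RS value $11/18$.

The reentrant interval can be wide. Fix $V>0$ and $T<K_1$. Let $\nu$ have mass $V/L^2$ at $g=L$, with the remaining mass at the point that makes the mean equal to $1$. As $L\to\infty$, we have $K_*\to K_1/\sqrt{1+V}$. However, $\nu\to\delta_1$ in the transport distance, so $\mu_0$ tends to the SK minimizer, which has no atom at zero. Equation (\ref{abound}) below then gives $a_L\to0$. By Eq.~(\ref{marg}), the other nodes contribute at most $t^{-1/2}+o(1)$ to $\av{g^2a_g}$. Hence
\begin{equation}
\liminf_{L\to\infty}K_c(T)\ge K_1 .
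\end{equation}
Thus $K_c/K_*$ can be arbitrarily large, and a large degree variance need not shrink the spin-glass phase at low temperature. Sufficiently heavy tails do suppress it. Indeed, Eq.~(\ref{facts}) gives $a_g\ge\E\sech^2(\sqrt{tg}\,z)$, which is of order $g^{-1/2}$. So $K_c(T)=0$ at all temperatures if $\av{g^{3/2}}=\infty$.

\section{Discussion and conclusions}\label{disc}

We have derived the exact version of the heterogeneous mean-field theory and proved its validity for $1\ll c\ll N$. The derivation does not use a locally tree-like structure. It relies on the fact that a vanishing fraction of the links has no effect on the free energy, and that rewiring such a fraction makes the links independent.

The exact theory shows that RSB does not restore the shape of the SK phase diagram. Stability of the glass phase bounds the mean square of the local susceptibilities, while the onset of ferromagnetism depends on their mean. The two carry the same information only when all nodes respond equally. Degree fluctuations separate them, and reentrance follows.

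Some questions remain. Result \ref{r2} concerns the disorder-averaged distribution of marginals and requires a perturbation. For $D\ge2$ and $K_1>0$ we have the free energy, but we have not extracted the phase diagram from it. We have also not studied the Almeida-Thouless line inside the ferromagnetic phase. Finally, we do not know whether $K_c$ is positive when $\av{g^{3/2}}$ is finite and $\av{g^2}$ is infinite. This case includes scale-free networks \cite{Kim} with exponents between $5/2$ and $3$.

\appendix

\section{Properties of the Parisi equation}\label{appA}

Consider Eq.~(\ref{pde}) with a general nondecreasing profile $\zeta:[0,\infty)\to[0,1]$ that equals $1$ beyond a terminal time $s_*$. The function $u=\Phi'$ is odd in $x$ and solves
\begin{equation}
\mathcal Lu=0,\qquad \mathcal L=\partial_s+\tfrac12\partial_x^2+\zeta u\,\partial_x .
\end{equation}
Since $\tanh x$ is a stationary solution when $\zeta=1$, we set $u=\tanh x$ for $s\ge s_*$. Let $X$ solve $dX_s=\zeta u\,ds+dB_s$, where $B$ is a Brownian motion.

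We use the following known facts \cite{ACprop,JT,WKC17}. The $x$-derivatives of $u$ are bounded and continuous, $u'>0$, and It\^o's formula applies to them. On a fixed time interval they converge uniformly when the profile converges in $L^1$. The derivative of $\Phi(0,X_0)$ in an admissible direction $\delta\zeta$ is $\frac12\int\delta\zeta(s)\,\E u(s,X_s)^2ds$.

We also need bounds that do not depend on $s_*$. A positive combination of shifted hyperbolic cosines is a multiple of a single one. For a step profile, the cascade representation therefore gives $u(s,x)=\E\tanh(x+Y)$ for some random variable $Y$ whose law depends on $s$. Consequently, for all profiles,
\begin{equation}\label{univ}
u'\le1-u^2,\qquad |\partial_x^ku|\le\sup|\tanh^{(k)}| .
\end{equation}

Differentiating the equation gives $\mathcal Lu'=-\zeta u'^2$ and $\mathcal Lu''=-3\zeta u'u''$. Along $X$, It\^o's formula then yields
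\begin{equation}\label{ito}
\frac d{ds}\E u^2=\E u'^2,\qquad
\frac{d^2}{ds^2}\E u^2=\E(u''^2-2\zeta u'^3),\qquad
\frac{d^3}{ds^3}\E u^2=\E(u'''^2-12\zeta u'u''^2+6\zeta^2u'^4),
\end{equation}
where we use the last two identities only on intervals with constant $\zeta$.

\subsection{Concavity and comparison}

Start $X$ from $x>0$, and let $\theta$ be its first visit to zero. Before $\theta$ the drift lies between $0$ and $\zeta$, so $X$ stays positive up to any given time with positive probability. The process $u''\exp(3\int\zeta u')$ is a martingale, and $u''$ vanishes at $x=0$. Therefore
\[
u''(0,x)=\E\big[\tanh''(X_{s_*})\,e^{3\int_0^{s_*}\zeta u'}\,1_{\theta>s_*}\big]<0 .
\]
This is the first part of Eq.~(\ref{facts}). Its non-strict form is known; see, e.g., Ref.~\cite{Lopatto}.

Next take two profiles $\zeta_1\ge\zeta_2$, and set $U=u_1-u_2$. Then $\mathcal L_1U=-\zeta_1u_2'U-(\zeta_1-\zeta_2)u_2u_2'$. Run the diffusion of the first profile from $x>0$ at time $s_0$, and put $I_s=\int_{s_0}^s\zeta_1u_2'\ge0$. The Feynman-Kac formula reads
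\begin{equation}\label{fk}
U(s_0,x)=\E\Big[e^{I_s}U(s,X_s)1_{\theta>s}+\int_{s_0}^{\min(s,\theta)}e^{I_{s'}}(\zeta_1-\zeta_2)\,u_2u_2'\,ds'\Big].
\end{equation}
For large $s$ the first term vanishes. Hence $U\ge0$ for $x>0$, with strict inequality if the profiles differ on an interval after $s_0$.

Now take $s_0=0$ and any $s>0$. Restrict the first term of Eq.~(\ref{fk}) to the event that $x+B$ stays positive until time $s$ and ends in $[\sqrt s,2\sqrt s]$. By the reflection principle, this event has probability $x\sqrt{2/\pi s}\,(e^{-1/2}-e^{-2})+o(x)$ as $x\to0$. On it, $0\le X_s-x-B_s\le\int_0^s\zeta_1$. Dividing by $x$, we obtain
\begin{equation}\label{hopf}
u_1'(0,0)-u_2'(0,0)\ge\frac1{3\sqrt s}\,\min\Big\{U(s,x):\ \sqrt s\le x\le2\sqrt s+\int_0^s\zeta_1\Big\}.
\end{equation}

We draw three conclusions. First, comparing $\zeta_g$ with the profiles equal to $0$ and to $1$ on $[0,tg)$ gives the second part of Eq.~(\ref{facts}).

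Second, suppose that the largest support point $q_*$ of $\mu_0$ is positive, and let $0<g_1<g_2$. Then $\zeta_{g_1}\ge\zeta_{g_2}$, strictly on $(tg_1q_*,tg_2q_*)$. Equation (\ref{hopf}) with $s=tg_1q_*$ gives $a_{g_1}>a_{g_2}$.

Third, for $q>0$, compare $\zeta_g$ with the profile equal to $\lambda=\mu_0[0,q]$ before time $tgq$ and to $1$ afterwards. With the hyperbolic functions evaluated at $\sqrt{tgq}\,z$, this gives
\begin{equation}\label{abound}
a_g\le\frac{\E\cosh^\lambda(\sech^2+\lambda\tanh^2)}{\E\cosh^\lambda}\le\lambda+\E\sech\le\mu_0[0,q]+\sqrt{\frac{\pi}{2tgq}} .
\end{equation}

\subsection{The minimizer at zero field}

The following argument adapts Refs.~\cite{ACprop,JT}. For $\mu=\mu_0$ and $X_0=0$, define
\[
\gamma_g(q)=\E\,u_g(tgq,X_{tgq})^2,\qquad \Gamma(q)=\av{g\gamma_g(q)},\qquad G(q)=\int_q^1[\Gamma(q')-q']\,dq' .
\]
The derivative of the functional in Eq.~(\ref{ising}) toward another measure $\mu$ is $\frac t2\int G\,d(\mu-\mu_0)$. Differentiation under $\av{\cdot}$ is allowed because the integrand is $O(g)$. Every support point of $\mu_0$ therefore minimizes $G$ on $[0,1]$.

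Equations (\ref{univ}) and (\ref{ito}) give $d\gamma_g/dq\le tg(1-\gamma_g)$. Hence
\begin{equation}\label{Gbound}
\gamma_g(q)\le1-e^{-tgq},\qquad \Gamma(q)\le\av{g(1-e^{-tgq})} .
\end{equation}
In particular $\Gamma(1)<1$, so $1$ is not a support point, and $\Gamma(q)=q$ on the support. If $t\av{g^2}\le1$, then $\Gamma(q)<q$ for all $q>0$, and $\mu_0=\delta_0$.

Suppose that the smallest support point $q_0$ is positive. On $[0,q_0)$ the profiles vanish, and $\Gamma$ is strictly convex by Eq.~(\ref{ito}). Since $\Gamma(0)=0$ and $\Gamma(q_0)=q_0$, we get $\Gamma(q)<q$ on $(0,q_0)$. Then $G(0)<G(q_0)$, a contradiction.

Thus $0$ is a support point and minimizes $G$, which implies $\liminf_{q\to0}\Gamma(q)/q\le1$. Since $\gamma_g(q)/q\to tga_g^2$, Fatou's lemma gives Eq.~(\ref{marg}). If $\av{g^2}<\infty$, then $\Gamma$ is continuously differentiable, with $\Gamma'(0)=t\av{g^2a_g^2}$. In that case Eq.~(\ref{marg}) is an equality whenever the support accumulates at zero.

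Finally, the identity $\mathcal Lu'=-\zeta u'^2$ gives
\begin{equation}\label{sum}
a_g=1-\gamma_g(1)+\int_0^1\mu_0[0,q]\,d\gamma_g(q)=1-\int\gamma_g\,d\mu_0 .
\end{equation}

\section{The two ends of the reentrant boundary}\label{appB}

\subsection{Low temperatures}

Equations (\ref{sum}) and (\ref{marg}), together with $\Gamma(q)=q$ on the support, imply
\begin{equation}
\int_0^1\mu_0[0,q]\,dq=1-\int\Gamma\,d\mu_0=\av{ga_g}\le\av{g^2a_g^2}^{1/2}\le t^{-1/2}.
\end{equation}
Thus $\int_0^{tg}\zeta_g\,ds\le g\sqrt t$ for every $g$.

Fix $0<g_1<g_2$ and apply Eq.~(\ref{hopf}) with $s=tg_1$. The relevant values of $x$ satisfy $\sqrt{tg_1}\le x\le\sqrt t\,(2\sqrt{g_1}+g_1)$. For these values, $u_{g_1}(s,x)=\tanh x\to1$ uniformly as $t\to\infty$. The diffusion for $g_2$, started at $(s,x)$, has total drift at most $g_2\sqrt t$. Hence
\[
u_{g_2}(s,x)=\E\tanh X_{tg_2}\le\text{Prob}(X_{tg_2}>0)\le1-\delta,\qquad
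\delta=\text{Prob}\Big(z>\frac{2\sqrt{g_1}+g_1+g_2}{\sqrt{g_2-g_1}}\Big).
\]
The constant $\delta>0$ does not depend on $t$. It follows that
\[
\liminf_{t\to\infty}\sqrt t\,(a_{g_1}-a_{g_2})\ge\frac{\delta}{3\sqrt{g_1}} .
\]
The variance of $a_g$ is half the mean of $(a_{g_1}-a_{g_2})^2$ over two independent samples. For heterogeneous $\nu$, Fatou's lemma gives $\liminf_{t\to\infty}t\Var(a_g)>0$. Equation (\ref{var}) now yields the second inequality in Eq.~(\ref{reent}).

\subsection{The multicritical point}

Assume $\av{g^4}<\infty$ and let $T\uparrow T_*$. By Eq.~(\ref{Gbound}), the largest support point obeys $q_*\le\av{g(1-e^{-tgq_*})}$. This inequality has no positive solution at $T_*$, so $q_*\to0$. For each fixed $g$, the function $u_g$ then converges to $\tanh x$ with all its $x$-derivatives, and $X_s\to0$ in probability uniformly for $s\le tgq_*$. On this interval, therefore, $(u',u'',u''')\to(1,0,-2)$ along $X$.

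We first show that Eq.~(\ref{marg}) is an equality near $T_*$, by the argument used to exclude gaps in the SK model \cite{Zhou,Lopatto}. Suppose that $0$ is isolated in the support, and let $q_1$ be the next support point. Equations (\ref{univ}) and (\ref{ito}) and dominated convergence give, uniformly on $(0,q_1)$,
\[
\Gamma'''\ge t^3\av{g^4\,\E(u'''^2-12u''^2)}=4t^3\av{g^4}+o(1)>0 .
\]
So $\Gamma'$ is strictly convex there. We have $\Gamma'(0)\le1$, and also $\Gamma'(q_1)\le1$ because $q_1$ is an interior minimizer of $G$. Hence $\Gamma'<1$ on $(0,q_1)$, which contradicts $\Gamma(q_1)=q_1$. The support thus accumulates at zero, and
\begin{equation}\label{eq}
[a_g^2]=\frac1{t\av{g^2}}=(1-\tau)^2 .
\end{equation}

Set $\varepsilon=t\int q\,d\mu_0$, which is positive and tends to zero. By Eqs.~(\ref{sum}), (\ref{Gbound}), and (\ref{ito}), the ratio $(1-a_g)/(g\varepsilon)$ lies in $[0,1]$ and tends to $1$ for each $g>0$. Dominated convergence gives
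\[
[a_g^2]=1-2\varepsilon[g]+o(\varepsilon),\qquad \Var(a_g)=\varepsilon^2\Var(g)+o(\varepsilon^2).
\]
Comparison with Eq.~(\ref{eq}) shows that $\varepsilon=\tau/[g]+o(\tau)$. Since $\Var(g)/[g]^2=\kappa-1$, Eq.~(\ref{var}) becomes $(K_*/K_c)^2=1-(\kappa-1)\tau^2+o(\tau^2)$. This is Eq.~(\ref{curv}).

\end{document}
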